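\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks, citecolor = blue]{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{que}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}
\allowdisplaybreaks

\begin{document}
\title[Lower bounds for the centered maximal operator]
{A note on lower bounds for the centered maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Ivanisvili and Zbarsky by showing that, for $n\ge 3$, the centered maximal operator satisfies $\|M_cf\|_{L^p}\ge c\|f\|_{L^p}$ with some $c>1$ if and only if $p<\frac{n}{n-2}$. We find the sharp order of the best constant. We also give a criterion valid for all symmetric convex bodies and all $A_p$ weights. It shows that ellipsoids are the only bodies for which the bound fails at $p=\frac{n}{n-2}$.
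\end{abstract}

\maketitle

\section{Introduction}
Let $K\subset\R^n$ be a convex body symmetric about the origin. Define the associated averages and the centered maximal operator by
$$A_rf(x):=\frac{1}{|rK|}\int_{x+rK}f,\qquad M_Kf(x):=\sup_{r>0}A_r|f|(x).$$
When $K$ is a Euclidean ball, we write $M_c$ for $M_K$. The difference
$$Df:=M_Kf-|f|$$
is non-negative almost everywhere. Given $1<p<\infty$, one may ask whether there is a constant $c>1$ such that
\begin{equation}\label{lb}
\|M_Kf\|_{L^p}\ge c\|f\|_{L^p}\quad\text{for all }f\in L^p(\R^n).
\end{equation}

Bounds of this type were considered by Lerner \cite{L10} in connection with the Fefferman--Stein inequality. Ivanisvili, Jaye and Nazarov \cite{IJN17} proved them for the uncentered maximal operator, for all $n$ and $p$. The centered operator behaves differently. Korry \cite{K01} showed that $M_c$ has a non-zero fixed point in $L^p$ exactly when $n\ge 3$ and
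$$p>p^*:=\frac{n}{n-2},$$
and in this range (\ref{lb}) must fail. In the positive direction, (\ref{lb}) was obtained by Ivanisvili and Zbarsky \cite{IZ19} for $n=1$ and $p<2$, and by Zbarsky \cite{Z21} for $n=1,2$ and all $p$; see also \cite{PL20}. For $n\ge 3$ it has been known, as far as we are aware, only for $p$ sufficiently close to $1$. This leaves the following question from \cite{IZ19} open for $n\ge3$.

\begin{que}\label{q}
{\it What is the largest $p_0(n)$ such that $M_c$ satisfies {\rm(\ref{lb})} for all $1<p<p_0(n)$?}
\end{que}

Our first result gives the answer.

\begin{theorem}\label{ball}
Let $n\ge 3$ and $1<p<\infty$. Then $M_c$ satisfies {\rm(\ref{lb})} with some $c>1$ if and only if $p<p^*$.
\end{theorem}

Note that (\ref{lb}) fails at $p=p^*$, although $M_c$ has no non-zero fixed point in $L^{p^*}$.

Our method comes from Lerner's paper \cite{L24}, which associates with a Banach function space $X$ the function
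$$\varphi_X(\la):=\inf_{\|f\|_X=1}\|m_\la f\|_X,$$
where $m_\la$ is the local maximal operator (see Section 2). Two features of $\varphi_X$ are exploited there. Rescaling the space merely raises $\varphi_X$ to a power, and a lower bound for $\varphi_X$ allows one to absorb the main term in a pointwise upper estimate for $m_\la$. We follow this scheme, with $M(Df)$ in the role of the sharp function, where $M$ is the uncentered maximal operator. For Theorem \ref{ball} the pointwise estimate is
$$m_\la f\le C\la^{-1/q}Mf+C_\la M(Df),\qquad q<p^*,$$
and its first term can be absorbed in $L^p$ for $p<q$, because
$$\varphi_{L^p}(\la)=\varphi_{L^1}(\la)^{1/p}\ge c\la^{-1/p}.$$

In general, the admissible exponents $q$ are determined by the local behaviour of fixed points. Let $\F_K$ be the set of all non-negative $u\in L^1_{\rm loc}(\R^n)$ with $M_Ku=u$ almost everywhere, and write $\av{u}_E:=\frac1{|E|}\int_Eu$. We obtain the following criterion.

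\begin{theorem}\label{crit}
Let $n\ge1$, $1<p<\infty$ and $w\in A_p$. For every symmetric convex body $K$, these conditions are equivalent:
\begin{enumerate}[(i)]
\item there is $c>1$ such that $\|M_Kf\|_{L^p(w)}\ge c\|f\|_{L^p(w)}$ for all $f\in L^p(w)$;
\item there is $C>0$ such that $\|f\|_{L^p(w)}\le C\|Df\|_{L^p(w)}$ for all $f\in L^p(w)$;
\item there is $C>0$ such that for all $u\in\F_K$ and all cubes $Q$,
\begin{equation}\label{har}
\Big(\frac{1}{w(Q)}\int_Qu^pw\Big)^{1/p}\le C\av{u}_Q.
\end{equation}
\end{enumerate}
\end{theorem}

For balls the criterion becomes explicit. The case $w=1$ of the next statement contains Theorem \ref{ball}.

\begin{cor}\label{wt}
Let $n\ge1$, $1<p<\infty$ and $w\in A_p$. The conditions of Theorem \ref{crit} hold for $M_c$ if and only if there are $C,\e>0$ such that
\begin{equation}\label{rd}
w(B(x,r))\le C\Big(\frac rR\Big)^{(n-2)p+\e}w(B(x,R)),\qquad x\in\R^n,\ 0<r<R.
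\end{equation}
Moreover, {\rm(\ref{rd})} implies these conditions for every $K$.
\end{cor}

For other bodies, set $p_K:=\sup\{p\ge1:\F_K\subset L^p_{\rm loc}(\R^n)\}$.

\begin{theorem}\label{body}
Let $n\ge3$ and $1<p<\infty$. Then $M_K$ satisfies {\rm(\ref{lb})} with some $c>1$ if and only if $p<p_K$. We have $p^*\le p_K\le\infty$, and $p_K=p^*$ if and only if $K$ is an ellipsoid.
\end{theorem}

Let $q_K$ be the infimum of those $p>1$ for which $M_K$ has a non-zero fixed point in $L^p$. Zbarsky \cite{Z21} proved that $q_K>p^*$ for generic $K$. Since $q_K\ge p_K$, Theorem \ref{body} gives this for every $K$ other than an ellipsoid. We do not know whether $p_K=q_K$ for all $K$.

The proof of Theorem \ref{crit} uses compactness and gives no value of $c$. For balls, a localized absorption argument yields the exact order of the best constant.

\begin{theorem}\label{rate}
Let $n\ge3$. There are $c_n,C_n>0$ such that for all $1<p<p^*$,
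$$1+c_n\frac{p^*-p}{p-1}\le\inf_{\|f\|_{L^p}=1}\|M_cf\|_{L^p}^p\le 1+C_n\frac{p^*-p}{p-1}.$$
\end{theorem}

After collecting some standard facts in Section 2, we prove Theorem~\ref{crit} in Section 3. Corollary \ref{wt} and Theorem \ref{body} are derived from it in Section 4. Section 5 is devoted to Theorem \ref{rate}.

\section{Preliminaries}
\subsection{$A_p$ weights}
Let $Mf(x):=\sup_{Q\ni x}\av{|f|}_Q$, where $Q$ runs over cubes with sides parallel to the axes. The functions $Mf$ and $M_Kf$ are pointwise comparable, with constants depending only on $K$.

Let $w\in A_p$, $1<p<\infty$. We use the following classical facts (see, e.g., \cite[Ch. 7]{G14}). The operator $M$ is bounded on $L^p(w)$. The measure $w\,dx$ is doubling, and there are $C,\gamma>0$ such that
\begin{equation}\label{ainf}
w(E)\le C\big(|E|/|Q|\big)^{\gamma}w(Q),\qquad E\subset Q.
\end{equation}
Finally, the reverse H\"older inequality holds with respect to $w\,dx$: if $v\ge0$ satisfies $\frac1{w(Q)}\int_Qvw\le C_1\essinf_Qv$ for all cubes, then
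\begin{equation}\label{rh}
\Big(\frac1{w(Q)}\int_Qv^sw\Big)^{1/s}\le \frac{C_2}{w(Q)}\int_Qvw
\end{equation}
for all cubes, where $s>1$ and $C_2$ depend only on $C_1$, $n$ and $w$.

\subsection{The local maximal operator}
For $\la\in(0,1)$ define
$$m_{\la,w}f(x):=\sup_{Q\ni x}\,\inf\big\{\alpha\ge0:w(Q\cap\{|f|>\alpha\})\le\la w(Q)\big\}.$$
The operator $m_\la$ corresponds to $w=1$. The next statement is a weighted form of the lower bound for $\varphi_{L^p}$; compare \cite[Lemma 3.1]{L24}.

\begin{prop}\label{phi}
Let $w\in A_p$. There is $c>0$ such that for all $f\in L^p(w)$ and $\la\in(0,1)$,
$$\|m_{\la,w}f\|_{L^p(w)}\ge c\la^{-1/p}\|f\|_{L^p(w)}.$$
\end{prop}

\begin{proof}
Since $m_{\la,w}(|f|^p)=(m_{\la,w}f)^p$, it is enough to prove the corresponding estimate in $L^1(w)$. Let $\alpha>0$ and $E:=\{|f|>\alpha\}$, so that $w(E)<\infty$. The maximal dyadic cubes $Q_j$ with $w(E\cap Q_j)>\la w(Q_j)$ cover almost all of $E$, and they lie in $\{m_{\la,w}f>\alpha\}$. By maximality and doubling, $w(E\cap Q_j)\le C\la w(Q_j)$. Hence
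$$w(\{|f|>\alpha\})\le C\la\, w(\{m_{\la,w}f>\alpha\}),$$
and we integrate in $\alpha$.
\end{proof}

\subsection{Fixed points}
A non-negative $u\in L^1_{\rm loc}$ belongs to $\F_K$ if and only if $A_ru\le u$ a.e. for every $r>0$. Therefore $\F_K$ is a convex cone, closed in $L^1_{\rm loc}$ and invariant under translations, dilations and the truncations $u\mapsto\min(u,N)$. Since $Mu\le CM_Ku$, we also have
\begin{equation}\label{a1}
\av{u}_Q\le C\essinf_Qu,\qquad u\in\F_K.
\end{equation}

We call $K$ isotropic if the matrix $\big(\int_Ky_iy_j\,dy\big)$ is a multiple of the identity. This can always be achieved by a linear change of variables. For $n\ge3$ put $\Gamma(x):=|x|^{2-n}$. This function is superharmonic, and so it is a fixed point of $M_c$.

\begin{prop}\label{riesz}
Let $K$ be isotropic and $u\in\F_K$. If $n\le2$, then $u$ is constant. If $n\ge3$, then $u=a+\Gamma*\mu$ a.e., where $a\ge0$ is a constant and $\mu$ is a non-negative measure.
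\end{prop}

\begin{proof}
Let $0\le\eta\in C_c^\infty$. By Taylor's formula, as $r\to0$,
$$0\le r^{-2}\int(u-A_ru)\eta=r^{-2}\int u(\eta-A_r\eta)\to-c_K\int u\Delta\eta,$$
where $c_K>0$. Thus $u$ agrees a.e. with a non-negative superharmonic function (a concave function if $n=1$). The claim now follows from the Liouville theorem and the Riesz decomposition theorem \cite{AG01}.
\end{proof}

\section{Proof of Theorem \ref{crit}}
We first show that a function with small $Df$ is locally close to a fixed point. The use of such an approximation to obtain $L^p$ estimates is in the spirit of Caffarelli and Peral \cite{CP98}.

\begin{lemma}\label{comp}
Let $\{f_j\}$ be a sequence of non-negative functions, bounded in $L^1_{\rm loc}$, such that $Df_j\to0$ in $L^1_{\rm loc}$. Then a subsequence of $\{f_j\}$ converges in $L^1_{\rm loc}$ to an element of $\F_K$.
\end{lemma}

\begin{proof}
Let $0\le\eta\in C_c^\infty$ and $0<r\le1$. The negative part of $f_j-A_rf_j$ is at most $Df_j$. Hence
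$$\int|f_j-A_rf_j|\eta\le\int f_j(\eta-A_r\eta)+2\int(Df_j)\eta\le Cr+2\int(Df_j)\eta,$$
with $C$ independent of $j$ and $r$. For fixed $r$, the sequence $\{A_rf_j\}$ is precompact in $L^1_{\rm loc}$ by the Kolmogorov--Riesz theorem. Choose a subsequence along which $A_{1/i}f_j$ converges for each $i\in\mathbb N$. By the above estimate, the corresponding subsequence of $\{f_j\}$ is Cauchy in $L^1_{\rm loc}$. Its limit lies in $\F_K$, because $A_rf_j\le f_j+Df_j$ for all $r>0$.
\end{proof}

This leads to the pointwise estimate.

\begin{lemma}\label{point}
Let $w\in A_p$, and suppose that condition {\rm(iii)} of Theorem \ref{crit} holds with an exponent $q$ in place of $p$. Then for all $f\in L^p(w)$, $\la\in(0,1)$ and $x\in\R^n$,
$$m_{\la,w}f(x)\le C\la^{-1/q}Mf(x)+C_\la M(Df)(x),$$
where $C$ does not depend on $\la$.
\end{lemma}

\begin{proof}
We may assume that $f\ge0$. By (\ref{ainf}), there is $\e\in(0,1)$ such that $w(E)\le\frac\la2w(Q)$ whenever $E\subset Q$ and $|E|\le\e|Q|$.

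There is $\delta=\delta(\e,K)>0$ with the following property: if
\begin{equation}\label{norm}
x\in Q,\qquad Mf(x)\le1,\qquad M(Df)(x)\le\delta,
\end{equation}
then $\av{|f-u|}_Q\le\e$ for some $u\in\F_K$. Indeed, by translation and dilation we may take $Q=[0,1]^n$, and then a sequence of counterexamples with $\delta=1/j$ would contradict Lemma \ref{comp}.

Assume (\ref{norm}) and take such a $u$. By the choice of $\e$,
$$w(Q\cap\{|f-u|>1\})\le\tfrac\la2w(Q).$$
Further, $\av{u}_Q\le2$. Hence our hypothesis and Chebyshev's inequality give
$$w(Q\cap\{u>C\la^{-1/q}\})\le\tfrac\la2w(Q).$$
Since $Q\ni x$ is arbitrary, $m_{\la,w}f(x)\le C\la^{-1/q}+1$. In the general case, apply this to $f$ divided by the number $Mf(x)+\delta^{-1}M(Df)(x)$, which we may assume to be positive and finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
We begin with $({\rm iii})\Rightarrow({\rm ii})$. By (\ref{har}) and (\ref{a1}), inequality (\ref{rh}) applies to $v=u^p$, uniformly in $u\in\F_K$. Thus (\ref{har}) holds with some exponent $q>p$. Proposition \ref{phi}, Lemma \ref{point} and the boundedness of $M$ on $L^p(w)$ yield
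$$c\la^{-1/p}\|f\|_{L^p(w)}\le\|m_{\la,w}f\|_{L^p(w)}\le C\la^{-1/q}\|f\|_{L^p(w)}+C_\la\|Df\|_{L^p(w)}.$$
For small $\la$ the first term on the right is absorbed by the left-hand side, and (ii) follows.

The implication $({\rm ii})\Rightarrow({\rm i})$ holds since $(M_Kf)^p\ge|f|^p+(Df)^p$ a.e.

It remains to prove $({\rm i})\Rightarrow({\rm iii})$. We may assume that $K\subset B(0,1)$. Translating or dilating $w$ changes neither the constant $c$ in (i) nor the norm of $M$ on $L^p(w)$. So it is enough to consider $Q=[-\frac12,\frac12]^n$ and $\av{u}_Q\le1$. By truncation and monotone convergence, we may also assume that $u$ is bounded.

Set $f(x):=u(x)e^{-|x|}$. Then $f\in L^p(w)$, since $e^{-|x|}\le CM\chi_Q(x)$. By (\ref{a1}), $\int_{B(0,R)}u\le CR^n$ for $R\ge1$, and therefore
$$\int_{|y|\ge R}f\le Ce^{-R/2},\qquad R\ge0.$$
Fix $\theta>0$ with $e^\theta<c$. If $r\le\theta$, then almost everywhere
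$$A_rf(x)\le e^{\theta}e^{-|x|}M_Ku(x)=e^\theta f(x).$$
If $r>\theta$, then, considering separately $r<|x|/2$ and $r\ge|x|/2$, we get $A_rf(x)\le C_\theta(1+|x|)^{-n}$. Consequently $M_Kf\le e^\theta f+C_\theta M\chi_Q$ a.e., and by (i),
$$(c-e^\theta)\|f\|_{L^p(w)}\le C_\theta w(Q)^{1/p}.$$
Since $u\le Cf$ on $Q$, this proves (\ref{har}).
\end{proof}

\section{Proof of Corollary \ref{wt} and Theorem \ref{body}}
\begin{proof}[Proof of Corollary \ref{wt}]
If $n\le2$, then (\ref{har}) holds by Proposition \ref{riesz}, and (\ref{rd}) holds by (\ref{ainf}). Let $n\ge3$.

Suppose that (\ref{har}) holds for the fixed points of $M_c$. As we have seen, it then holds with some $q>p$. Taking $u=\Gamma(\cdot-x)$ and using doubling, we obtain
$$r^{(2-n)q}w(B(x,r))\le\int_{B(x,R)}u^qw\le CR^{(2-n)q}w(B(x,R)),$$
which is (\ref{rd}).

Conversely, assume (\ref{rd}), and let $K$ be arbitrary. By Proposition \ref{riesz} and a linear change of variables, every $u\in\F_K$ is comparable to a function $a+\Gamma*\mu$, with constants depending only on $K$. By Minkowski's inequality, it suffices to check (\ref{har}) for $u=\Gamma(\cdot-y)$, uniformly in $y$. If $y\notin2Q$, then $\sup_Qu\le C\inf_Qu$, and (\ref{har}) is clear. If $y\in2Q$ and $R$ is the diameter of $2Q$, then
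$$\int_Qu^pw\le C\sum_{j\ge0}(2^{-j}R)^{(2-n)p}w(B(y,2^{-j}R))\le CR^{(2-n)p}w(Q),$$
while $\av{u}_Q\ge R^{2-n}$.
\end{proof}

For Theorem \ref{body} we need a characterization of balls by their Newtonian potential. The second half of the proof below is the classical argument of Kuran \cite{K72}; see also \cite{ASZ81}.

\begin{lemma}\label{kuran}
Let $n\ge3$. If $\Gamma\in\F_K$, then $K$ is a Euclidean ball.
\end{lemma}

\begin{proof}
The function $|K|\Gamma-\Gamma*\chi_K$ is non-negative and harmonic on the connected set $\R^n\setminus K$. By Newton's theorem, it has mean zero over large spheres centered at the origin. Hence it vanishes outside $K$.

Let $z$ be a point of $\partial K$ nearest to the origin, and put $E:=K\setminus \overline{B(0,|z|)}$. The function $U:=\Gamma*\chi_E$ is $C^1$ on $\R^n$ and, again by Newton's theorem, equals $|E|\Gamma$ outside $K$. Computing $2z\cdot\nabla U(z)+(n-2)U(z)$ in two ways, we obtain
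$$-|E||z|^{2-n}=\int_E\frac{|y|^2-|z|^2}{|y-z|^n}\,dy.$$
The right-hand side is non-negative, so $|E|=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{body}]
For $w=1$, condition (iii) of Theorem \ref{crit} is equivalent to $\F_K\subset L^p_{\rm loc}$. Indeed, (iii) clearly implies the inclusion. If (iii) fails, there are $u_j\in\F_K$ with $\av{u_j}_Q=1$ and $\|u_j\|_{L^p(Q)}\ge4^j$, where $Q=[0,1]^n$. By (\ref{a1}), the series $\sum_j2^{-j}u_j$ converges in $L^1_{\rm loc}$, and its sum lies in $\F_K\setminus L^p_{\rm loc}$.

Since the exponent in (iii) can always be increased slightly, (\ref{lb}) holds exactly for $p<p_K$. By Corollary \ref{wt} and linear invariance, $p_K=p^*$ for ellipsoids.

Assume now that $K$ is isotropic and is not a ball. It suffices to show that $\F_K\subset L^{p^*}_{\rm loc}$, for then (\ref{lb}) holds at $p^*$, and so $p_K>p^*$.

Let $u=a+\Gamma*\mu\in\F_K$. The function $\psi(y):=\av{\Gamma}_{B(y,1)}$ is radially decreasing and comparable to $\min(1,|y|^{2-n})$. We have
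\begin{equation}\label{mass}
r^{n-2}\av{u}_{B(x,r)}=ar^{n-2}+\int\psi\Big(\frac{y-x}{r}\Big)d\mu(y),
\end{equation}
and this quantity decreases to $\psi(0)\mu(\{x\})$ as $r\downarrow0$. Applying the same formula to $u-\mu(\{0\})\Gamma$, we see that $r^{n-2}u(r\,\cdot)\to\mu(\{0\})\Gamma$ in $L^1_{\rm loc}$. The limit belongs to $\F_K$, so $\mu(\{0\})=0$ by Lemma \ref{kuran}.

Thus the continuous functionals $u\mapsto r^{n-2}\av{u}_{B(0,r)}$ decrease to zero on $\F_K$. By (\ref{a1}) and Lemma \ref{comp}, the set $\{u\in\F_K:\av{u}_{B(0,1)}\le1\}$ is compact in $L^1_{\rm loc}$. Dini's theorem gives $r_0\in(0,1)$ such that
$$r_0^{n-2}\av{u}_{B(0,r_0)}\le\tfrac12\av{u}_{B(0,1)},\qquad u\in\F_K.$$
Iterating this, with the help of translations and dilations, and using (\ref{mass}), we find $s>0$ such that
$$\mu(B(x,r))\le Cr^{n-2}\av{u}_{B(x,r)}\le Cr^s\av{u}_{B(x,1)},\qquad 0<r\le1.$$

Fix $u$ and a ball $B$. Since $n=(n-2)p^*$, Fubini's theorem gives
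$$\int_B\mu(B(x,r))^{p^*}dx\le Cr^{s(p^*-1)}\int_B\mu(B(x,r))\,dx\le Cr^{s(p^*-1)}r^{(n-2)p^*}$$
for $0<r\le1$. Therefore the series in the estimate
$$u(x)\le C\av{u}_{B(x,1)}+C\sum_{j\ge0}2^{j(n-2)}\mu(B(x,2^{-j}))$$
converges in $L^{p^*}(B)$, and $u\in L^{p^*}(B)$.
\end{proof}

\section{Proof of Theorem \ref{rate}}
In this section $n\ge3$, $K$ is a Euclidean ball, and $\kappa:=p^*-1=\frac2{n-2}$. Unless stated otherwise, $f\ge0$ is bounded and compactly supported, and the constants depend only on $n$. The main step is the following endpoint estimate.

\begin{theorem}\label{endp}
For every $t>0$,
$$t^{p^*}|\{M_cf>t\}|\le C\int_{\R^n}\min(M_cf,t)^{\kappa}Df.$$
\end{theorem}

\subsection{Averages with a variable radius}
Let $r:\R^n\to(0,\infty)$ be Lipschitz with constant $\frac1{10}$, and set $Pf(x):=\av{f}_{B(x,r(x))}$.

The operator $P$ satisfies a minimum principle: if $v$ is continuous, $v\ge Pv$ on a bounded set, and $v\ge0$ outside this set, then $v\ge0$ everywhere. Indeed, otherwise $v$ attains a negative minimum, and $Pv(x)>v(x)$ at a minimum point $x$ with the largest $|x|$.

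\begin{lemma}\label{flux}
If $R\ge r(x_0)$, then
\begin{multline*}
\int_{B(x_0,R)}\frac{(f-Pf)_+}{r^2}+\sup_{r(x_0)\le\rho\le R}\rho^{n-2}\av{f}_{B(x_0,\rho)}\\
\le C\Big(R^{n-2}\av{f}_{B(x_0,9R)}+\int_{B(x_0,9R)}\frac{Df}{r^2}\Big).
\end{multline*}
\end{lemma}

\begin{proof}
By scaling, let $x_0=0$ and $R=1$. Denote the expression in parentheses by $I$, and fix a point $z$ with $|z|=2$. Note that enlarging $r$ does not increase $I$. Replacing $r$ by $\max(r,\frac{|x|-1}{10})$, which does not change it on $B(0,1)$, we may assume that $r(z)\ge\frac1{10}$.

By the Lipschitz condition, the kernel $k(x,y)$ of $P^2$ satisfies
\begin{equation}\label{ker}
c\,\chi_{\{|x-y|\le1.5r(x)\}}\le r(x)^nk(x,y)\le C\chi_{\{|x-y|\le2.1r(x)\}},
\end{equation}
and $r(x)$ is comparable to $r(y)$ on its support. Consider the superharmonic functions
$$G_y(x):=\big(r(y)^2+|x-y|^2\big)^{\frac{2-n}2},\qquad H_y(x):=\max\big(\tfrac{r(y)}{10},|x-y|\big)^{2-n}.$$
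If $|x-y|\le2.1r(x)$, then $-\Delta G_y\ge cr(x)^{-n}$ on $B(x,r(x))$, and hence $G_y(x)-PG_y(x)\ge cr(x)^{2-n}$. If $|x-y|>1.5r(x)$, then $H_y$ is harmonic on $B(x,r(x))$. Also $H_y\le Cr(y)^{2-n}$ everywhere. Thus, for some $C_1$,
\begin{equation}\label{bar}
C_1^{-1}(H_y-PH_y)\le r(y)^2k(\cdot,y)\le C_1(G_y-PG_y).
\end{equation}

Define the non-negative continuous function
$$v:=P^2f+C_1\int_{B(0,9)}G_y\frac{Df(y)}{r(y)^2}\,dy.$$
For $|x|\le5$ we have $r(x)\le1.5$, so $k(x,\cdot)$ is supported in $B(0,9)$. By (\ref{bar}),
\begin{equation}\label{super}
v-Pv\ge P^2(f-Pf+Df)\ge P^2\big((f-Pf)_+\big)\quad\text{on }B(0,5).
\end{equation}
Here we used that $f+Df=M_cf\ge\max(f,Pf)$ a.e. Moreover, $v(z)\le CI$, since $r(y)+|z-y|\ge r(z)\ge\frac1{10}$.

To estimate the integral in the lemma, put
$$v_1:=C_1^{-1}\int_{B(0,1)}(H_y-4^{2-n})\frac{(f-Pf)_+(y)}{r(y)^2}\,dy.$$
Then $v_1\le0$ outside $B(0,5)$. By (\ref{bar}), (\ref{super}) and the minimum principle, $v_1\le v$. Since $H_y(z)\ge3^{2-n}$ for $|y|\le1$, evaluation at $z$ gives the required bound.

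To estimate the supremum, fix $\rho\in[r(0),1]$, and construct $v$ from the larger function $\rho+\frac{|x|}{10}$ in place of $r$. For this function $H_0=PH_0$ on $\{|x|>\frac{11}9\rho\}$. By (\ref{ker}), $v\ge P^2f\ge c\av{f}_{B(0,\rho/10)}$ on $\{|x|\le\frac{11}9\rho\}$. Hence the minimum principle on $\{\frac{11}9\rho<|x|<5\}$ gives
$$c'\rho^{n-2}\av{f}_{B(0,\rho/10)}(H_0-4^{2-n})\le v.$$
At $z$ this becomes $\rho^{n-2}\av{f}_{B(0,\rho/10)}\le CI$. This covers all the radii up to $\frac1{10}$ in the supremum, and for larger radii the bound is trivial.
\end{proof}

\subsection{A stopping time argument}
The sets $\Omega_k:=\{M_cf>2^k\}$, $k\in\mathbb Z$, are open and bounded. Denote by $c_Q$ and $d_Q$ the center and the diameter of a cube $Q$. Let $\mathcal W_k$ be the family of maximal dyadic cubes $Q$ such that $B(c_Q,40d_Q)\subset\Omega_k$. These cubes partition $\Omega_k$, and each cube of $\mathcal W_{k+1}$ lies in a unique cube of $\mathcal W_k$. By maximality,
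\begin{equation}\label{wh}
\dist(x,\Omega_k^c)\le81d_Q,\qquad x\in Q\in\mathcal W_k.
\end{equation}
It follows that, for fixed $k$, the balls $Q^*:=B(c_Q,20d_Q)$, $Q\in\mathcal W_k$, have bounded overlap. Also, by the definition of $\Omega_k$,
\begin{equation}\label{out}
\av{f}_{B(x,\rho)}\le C2^k\quad\text{if }\dist(x,\Omega_k^c)\le81\rho.
\end{equation}

Fix $N\in\mathbb Z$. A {\it cell} of level $k\le N$ is a pair $(Q,k)$ with $Q\in\mathcal W_k$. We call $(Q',k')$ a {\it descendant} of $(Q,k)$ if $Q'\subset Q$ and $k'\ge k$; in particular, a cell is its own descendant. Put
$$a(Q,k):=2^{kp^*}|Q|,\qquad b(Q,k):=2^{k\kappa}\int_{Q^*}Df,$$
and extend $a$ and $b$ additively to families of cells.

\begin{lemma}\label{stop}
There is $C_0\ge1$ such that every cell $\sigma=(Q_0,k_0)$ has two families of descendants, $\mathcal G(\sigma)$ and $\mathcal H(\sigma)$, with the following properties:
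\begin{enumerate}[(a)]
\item $\sigma\notin\mathcal G(\sigma)$, the cubes of the cells in $\mathcal G(\sigma)$ are pairwise disjoint, and no cell of $\mathcal H(\sigma)$ is a descendant of a cell of $\mathcal G(\sigma)$;
\item $a(\mathcal G(\sigma))\le\frac12a(\sigma)+Cb(\mathcal H(\sigma))$;
\item the part $E(\sigma)$ of $Q_0\cap\{M_cf>C_02^N\}$ not covered by the cubes from $\mathcal G(\sigma)$ satisfies $2^{Np^*}|E(\sigma)|\le Ca(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $k_0=N$, take both families empty. Otherwise, since $a$ and $b$ scale in the same way, we may assume that $k_0=0<N$ and $d_{Q_0}=1$. Let $\delta\in(0,1)$ be a small dimensional constant. It will be fixed in Step 4; the constants in Steps 1--3 do not depend on it.

If $b(\sigma)>\delta^n$, take $\mathcal H(\sigma):=\{\sigma\}$, and let $\mathcal G(\sigma)$ consist of all descendants of level $1$. Then $a(\mathcal G(\sigma))\le C\delta^{-n}b(\sigma)$ and $E(\sigma)=\emptyset$. So we assume that $b(\sigma)\le\delta^n$.

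\smallskip
{\it Step 1: the radius function.} Put $\rho_k:=\delta2^{-k/(n-2)}$, so that
$$2^k\rho_k^{n-2}=\delta^{n-2},\qquad\rho_k^{-2}=\delta^{-2}2^{k\kappa},\qquad\rho_{k-1}\le2\rho_k.$$
Call a descendant of $\sigma$ {\it heavy} if every cell $(Q,k)$ in the chain joining it to $\sigma$, including itself, satisfies $d_Q\ge\rho_k$. Let $\mathcal H_j$ be the finite family of heavy cells of level at most $j$. Let $J$ be the largest $j\in\{0,\dots,N\}$ with $b(\mathcal H_j)\le\delta^n$, and define
$$r(x):=\frac1{10}\min_{(Q,k)\in\mathcal H_J}\big(\rho_k+\dist(x,Q)\big).$$
This function is $\frac1{10}$-Lipschitz, $r\ge\rho_N/10$ everywhere, and $r\le\delta/10$ on $Q_0$.

Let $x\in Q_0^*$, and let the minimum be attained at $(Q,k)$. Take the smallest $j\in\{0,\dots,k\}$ with $\rho_j\le10r(x)$, and let $(Q',j)\in\mathcal H_J$ be the ancestor of $(Q,k)$ of level $j$. Then $x\in(Q')^*$. This is clear if $j=0$, and otherwise $\dist(x,Q')\le10r(x)<\rho_{j-1}\le2d_{Q'}$. Since $r(x)^{-2}\le100\delta^{-2}2^{j\kappa}$, we conclude that
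\begin{equation}\label{err}
\int_{Q_0^*}\frac{Df}{r^2}\le100\delta^{-2}b(\mathcal H_J)\le100\delta^{n-2}.
\end{equation}

\smallskip
{\it Step 2: consequences of Lemma \ref{flux}.} Put $h:=(f-Pf)_+\chi_{B(c_{Q_0},2)}$. Apply Lemma \ref{flux} with $x_0\in Q_0$ and $R=2$. By (\ref{wh}), (\ref{out}) and (\ref{err}),
\begin{equation}\label{hb}
\int_{\R^n}\frac{h}{r^2}\le C
\end{equation}
and
\begin{equation}\label{av1}
\sup_{\rho\ge r(x)}\av{f}_{B(x,\rho)}\le Cr(x)^{2-n},\qquad x\in Q_0.
\end{equation}
For $\rho>2$ in (\ref{av1}) we used (\ref{out}) directly.

If $J=N$ and $x\in Q_0$ is not in a heavy cube of level $N$, then (\ref{av1}) improves to
\begin{equation}\label{av2}
\sup_{\rho\ge r(x)}\av{f}_{B(x,\rho)}\le C\delta^{n-2}r(x)^{2-n}.
\end{equation}
Indeed, let $k\ge1$ be the first level at which $x$ is not in a heavy cube. Then $r(x)\le\rho_{k-1}/10\le\rho_k$, and $\dist(x,\Omega_k^c)\le81\rho_k$ by (\ref{wh}). For $\rho\ge\rho_k$, (\ref{out}) bounds the average by $C2^k=C\delta^{n-2}\rho_k^{2-n}$. For $\rho\le\rho_k$, apply Lemma~\ref{flux} with $x_0=x$ and $R=\rho_k$; its right-hand side is at most $C\delta^{n-2}$ by (\ref{out}) and (\ref{err}).

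We also need a local observation. Let $x\in Q_0$, $B_x:=B(x,r(x))$ and $t>0$. There is a dimensional constant $\eta>0$ such that
\begin{equation}\label{hyp}
\sup_{\rho\ge r(x)}\av{f}_{B(x,\rho)}\le\eta t
\end{equation}
implies
\begin{equation}\label{loc}
B_x\cap\{M_cf>t\}\subset\{M_c(h\chi_{2B_x})>t/2\},\qquad B_x\not\subset\{M_cf>t\}.
\end{equation}
To see this, note that $\av{f}_{B(y,\rho)}\le5^n\eta t\le t/2$ for $y\in2B_x$ and $\rho\ge r(x)/2$. In particular, $Pf\le t/2$, and so $f\le t/2+h$, on $2B_x$. For $y\in B_x$, an average centered at $y$ can exceed $t$ only if its ball lies in $2B_x$. This proves the inclusion. By the weak type $(1,1)$ inequality and $h\le f$, the set on its right has measure at most $C\eta|B_x|$, which is less than $|B_x|$ for small $\eta$.

\smallskip
{\it Step 3: the two families.} If $J=N$, put $\theta:=\delta$ and $\mathcal H(\sigma):=\mathcal H_N$. If $J<N$, put $\theta:=1$ and $\mathcal H(\sigma):=\mathcal H_{J+1}$. Define
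$$\tau(x):=C_2\big(\theta/r(x)\big)^{n-2},$$
where $C_2\ge1$ is so large that $\eta C_2$ exceeds the constants in (\ref{av1}) and (\ref{av2}). Call a descendant $(Q,k)$ of $\sigma$ {\it marked} if $\inf_Q\tau<2^k$. Let $\mathcal G(\sigma)$ consist of the marked cells having no other marked ancestor.

If $(Q,k)\in\mathcal H(\sigma)$, then $r\le\rho_{\min(k,J)}/10\le\rho_k$ on $Q$, and hence $\tau\ge2^k$ on $Q$. So no cell of $\mathcal H(\sigma)$ is marked. Since $\mathcal H(\sigma)$ contains $\sigma$ and the whole chain from $\sigma$ to any of its cells, (a) follows.

Let $(Q,k)\in\mathcal G(\sigma)$. Its parent is not marked, so there is $x\in Q$ with $2^{k-1}\le\tau(x)<2^k$. If $J=N$, this point is not in a heavy cube of level $N$, because $\tau\ge2^N$ on such cubes. Hence, by (\ref{av1}) or (\ref{av2}), condition (\ref{hyp}) holds with $t=2^k$. As $B(x,2d_Q)\subset\Omega_k$, the second part of (\ref{loc}) gives $Q\subset B_x$. Further,
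$$2B_x\subset Z_k:=\{2^{k-n-1}\le\tau\le2^{k+n}\},$$
and so $Q\subset\{M_c(h\chi_{Z_k})>2^{k-1}\}$ by the first part of (\ref{loc}). The weak type inequality, the identity $\tau^\kappa=C_2^\kappa\theta^2r^{-2}$ and (\ref{hb}) now give
\begin{equation}\label{ga}
a(\mathcal G(\sigma))\le C\sum_k2^{k\kappa}\int_{Z_k}h\le C\int_{\R^n}\tau^\kappa h\le C_3\theta^2.
\end{equation}

\smallskip
{\it Step 4: proof of {\rm(b)} and {\rm(c)}.} Fix $\delta$ so that $C_3\delta^2\le\frac12n^{-n/2}=\frac12a(\sigma)$. If $J=N$, then (b) is immediate from (\ref{ga}). If $J<N$, then $b(\mathcal H(\sigma))>\delta^n$, and (b) holds with $C=C_3\delta^{-n}$.

Since $r\ge\rho_N/10$, (\ref{av1}) shows that (\ref{hyp}) holds for all $x\in Q_0$ with $t=C_02^N$, provided $C_0$ is large enough. Let $x\in E(\sigma)$. The cell of level $N$ containing $x$ is not marked. Thus $\tau(x)\ge2^N$, and $2B_x\subset Z:=\{\tau\ge2^{N-n}\}$. By (\ref{loc}), $E(\sigma)\subset\{M_c(h\chi_Z)>t/2\}$. Therefore,
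$$2^{Np^*}|E(\sigma)|\le C2^{N\kappa}\int_Zh\le C\int_{\R^n}\tau^\kappa h\le C,$$
which is (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{endp}]
Fix $k_0<N$. Let $\mathcal T$ be the smallest family of cells that contains all cells of level $k_0$ and contains $\mathcal G(\sigma)$ along with each $\sigma$. Only finitely many levels are involved, so $a(\mathcal T)<\infty$, and the sets $E(\sigma)$, $\sigma\in\mathcal T$, cover $\{M_cf>C_02^N\}$. By (a), the families $\mathcal H(\sigma)$, $\sigma\in\mathcal T$, are pairwise disjoint. Summing (b) and using the bounded overlap of the balls $Q^*$, we obtain
$$a(\mathcal T)\le2^{k_0p^*}|\Omega_{k_0}|+\frac12a(\mathcal T)+C\sum_{k\le N}2^{k\kappa}\int_{\Omega_k}Df.$$
The second term on the right is absorbed. The first is at most $C2^{k_0\kappa}\|f\|_{L^1}$, which tends to zero as $k_0\to-\infty$. Hence, by (c),
$$2^{Np^*}|\{M_cf>C_02^N\}|\le C\sum_{k\le N}2^{k\kappa}\int_{\Omega_k}Df\le C\int_{\R^n}\min(M_cf,2^N)^\kappa Df.$$
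Given $t$, choose $N$ with $C_02^N\le t<C_02^{N+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
By monotone convergence, it suffices to prove the lower bound for bounded and compactly supported $f\ge0$. Multiply the inequality of Theorem \ref{endp} by $pt^{p-1-p^*}$ and integrate in $t$. This gives
$$\|M_cf\|_{L^p}^p\le C\Big(\frac1{p-1}+\frac1{p^*-p}\Big)\int_{\R^n}(M_cf)^{p-1}Df.$$
Since $(M_cf)^{p-1}Df\le(M_cf)^p-f^p$ a.e., we obtain
$$\|M_cf\|_{L^p}^p\ge\big(1+c(p-1)(p^*-p)\big)\|f\|_{L^p}^p.$$
This is the required bound when $p$ stays away from $1$. For $p$ near $1$ we use Stein's reverse weak type inequality $\int_{\{f>t\}}f\le2^nt|\{Mf>t\}|$ from \cite{S69}. Integrated against $t^{p-2}$, it yields $\|M_cf\|_{L^p}^p\ge\frac{c}{p-1}\|f\|_{L^p}^p$, which suffices when $p-1\le c/2$.

For the upper bound take $f:=\Gamma\chi_{B(0,1)}$. Then $\|f\|_{L^p}^p=c/(p^*-p)$. Since $M_cf\le\Gamma$ and $f\in L^1$, we have $M_cf=f$ a.e. in $B(0,1)$ and $M_cf(x)\le C|x|^{-n}$ outside this ball. Hence
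$$\|M_cf\|_{L^p}^p-\|f\|_{L^p}^p\le\frac{C}{p-1}\le C_n\frac{p^*-p}{p-1}\|f\|_{L^p}^p,$$
as claimed.
\end{proof}

\end{document}
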